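\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\ds}{\,\mathrm{d}s}
\newcommand{\gm}{\gamma}
\newcommand{\dl}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\pl}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator*{\essup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\essosc}{ess\,osc}

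\begin{document}
\title[Continuity for binary alloys]{Continuity of the temperature in the Stefan problem for binary alloys}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The melting of a binary alloy is modeled by two diffusion equations coupled through a free boundary. The prototype is
\[
\pl_t(u+\chi)=\kappa\Delta u,\qquad \pl_t(v-\chi)=d\,\Delta v,\qquad \chi\in H(u-v),
\]
where $H$ is the Heaviside graph. We prove that the temperature $u$ and the local melting temperature $v$ of every bounded weak solution are continuous. This holds in all dimensions, for measurable conductivities and for general two-phase diagrams. The modulus of continuity is explicit, and it is logarithmic wherever the mixture is not a pure substance. We also show that the result fails for three components.
\end{abstract}
\maketitle

\section{Introduction}

The melting temperature of a mixture of two substances depends on the local composition. The composition diffuses, and it is redistributed whenever the phase changes. In its simplest form, the resulting Stefan problem is the system
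\begin{equation}\label{Eq:model}
\pl_t(u+\chi)-\kappa\Delta u=0,\qquad \pl_t(v-\chi)-d\,\Delta v=0,\qquad \chi\in H(u-v)\quad\text{ in }E_T.
\end{equation}
Here $E\subset\R^N$ is open, $N\ge1$, $E_T=E\times(0,T]$, and $\kappa,d>0$. The graph $H$ equals $0$ on $(-\infty,0)$, $[0,1]$ at the origin, and $1$ on $(0,\infty)$. The unknowns are the temperature $u$, the temperature $v$ at which material of the local composition changes phase, and the liquid fraction $\chi$. The two equations express the conservation of heat and of mass. The set $[u>v]$ is liquid, the set $[u<v]$ is solid, and $[u=v]$ consists of the interface and the mushy zone. The model goes back to \cite{Rub}; for weak formulations see \cite{CO, Vis87} and \cite[Chapter~V]{Vis96}.

Our {\bf main result} is that $u$ and $v$ are locally continuous for every bounded weak solution. This remains true for nonlinear phase diagrams and for conductivities that are only measurable. In particular, the conductivities may jump across the unknown interface; see Theorem~\ref{Thm:main}. In this generality the number of components cannot be increased, since the analogous system for a ternary alloy has bounded discontinuous solutions; see Theorem~\ref{Thm:three}.

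For a pure substance, the continuity of the temperature was proved in \cite{CF} for one phase and in \cite{CE, DB82, Sacks, Ziemer} for two phases. Logarithmic moduli were obtained in \cite{BKU, Liao1}, and in \cite{Liao2} for the singular $p$-Laplacian. Several phase changes are treated in \cite{DBV, GL1, GL2}. All of these works concern a single equation, in which the enthalpy is a monotone graph of the temperature. For mixtures, weak solutions of a model derived from non-equilibrium thermodynamics were constructed in \cite{LV}. We know of no earlier continuity theorem for weak solutions of such a system in several space dimensions. This includes \eqref{Eq:model} itself, apart from the case $\kappa=d$, in which $u-v$ solves the scalar problem.

The obstruction appears at the first step of De Giorgi's method. Testing the first equation with $(u-k)_+$ produces the term $(u-k)_+\pl_t\chi$. It has no sign, and it is not a time derivative, because $\chi$ is not a function of $u$. Our starting point is that $\chi$ changes only where $u=v$. Hence this term cancels if the second equation is tested with $(v-k)_+$, \emph{at the same level} $k$. We deduce that $\max\{u,v\}$ has the expansion of positivity of a sub-solution, and $\min\{u,v\}$ that of a super-solution, as if there were no latent heat.

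This alone cannot give continuity, since the gap between $\max\{u,v\}$ and $\min\{u,v\}$ does not close inside a single phase. The remaining possibility is that $u$ is mostly near the top of the common range and $v$ is mostly near the bottom, or conversely. One must then show that only one phase is present. The natural test functions for this purpose are constant outside a window of levels, and the resulting inequality does not control the fluxes outside that window. We recover the missing control by composing two entropies with a convex function; see Section~\ref{S:single}.

A further difficulty comes from real phase diagrams, in which liquidus and solidus meet at the pure substances. There the two truncations enter the estimates with weights whose ratio tends to zero. A De Giorgi iteration in two stages makes the constants independent of this ratio; see Section~\ref{S:DG}.

\subsection{Statement of the results}
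We normalize the two pure melting temperatures to $0$ and $1$, and consider
\begin{equation}\label{Eq:system}
\pl_t e(u,\chi)-\dvg\A=0,\qquad \pl_t c(v,\chi)-\dvg\B=0,\qquad \chi\in H(u-v),\qquad 0\le v\le1 .
\end{equation}
The enthalpy $e$ and the concentration $c$ are
\[
e(s,\chi)=(1-\chi)e_0(s)+\chi e_1(s),\qquad c(s,\chi)=(1-\chi)c_0(s)+\chi c_1(s).
\]
The index $0$ refers to the solid and the index $1$ to the liquid, so $c_0$ and $c_1$ describe the solidus and the liquidus. The functions $e_i:\R\to\R$ and $c_i:[0,1]\to\R$ are Lipschitz. We call $\nu:=e_1-e_0$ the latent heat and $m:=c_0-c_1$ the miscibility gap, and we assume that for some $\Lambda\ge1$,
\begin{equation}\label{Eq:diagram}
\Lambda^{-1}\le e_i',\,c_i',\,\nu\le\Lambda,\qquad \Lambda^{-1}s(1-s)\le m(s)\le\Lambda .
\end{equation}
Thus $m$ may vanish at $0$ and at $1$, as it does for the usual lens-shaped diagram. The fluxes $\A$ and $\B$ are measurable vector fields, subject only to
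\begin{equation}\label{Eq:flux}
\A\cdot Du\ge\Lambda^{-1}|Du|^2,\quad |\A|\le\Lambda|Du|,\qquad
\B\cdot Dv\ge\Lambda^{-1}|Dv|^2,\quad |\B|\le\Lambda|Dv| .
\end{equation}
This covers the laws of Fourier and Fick with any measurable dependence on $(x,t,u,v,\chi)$.

By the \emph{data} we mean $N$, $\Lambda$ and $\|u\|_{\infty,E_T}$. The letter $\gm$ denotes constants that depend only on the data. We write $K_\rho(x_o)$ for the cube with center $x_o$ and edge $2\rho$, and $Q_\rho=K_\rho(x_o)\times(t_o-\rho^2,t_o)$. Cylinders $Q_r$ and $Q_\rho$ appearing together have the same vertex $(x_o,t_o)$.

\begin{theorem}\label{Thm:main}
Let $(u,v,\chi)$ be a bounded weak solution to \eqref{Eq:system} in $E_T$, under the conditions \eqref{Eq:diagram} and \eqref{Eq:flux}. Then $u$ and $v$ are locally continuous in $E_T$. More precisely, there are $C>1$ and $\sigma\in(0,1)$, depending only on the data, such that for every $Q_\rho\subset E_T$ and $0<r\le\rho/3$,
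\begin{equation}\label{Eq:mod1}
\essosc_{Q_r}u+\essosc_{Q_r}v\le C\exp\Big(-\sigma\sqrt{\ln\ln\tfrac{\rho}{r}}\,\Big).
\end{equation}
If $m_*:=\min_{[0,1]}m>0$, then moreover
\begin{equation}\label{Eq:mod2}
\essosc_{Q_r}u+\essosc_{Q_r}v\le C\Big(\ln\frac{\rho}{r}\Big)^{-\sigma m_*}.
\end{equation}
\end{theorem}

\begin{remark}
It follows that the liquid and the solid are open sets. In each of them the system splits into two uniformly parabolic equations. The concentration itself jumps across the interface, so $v$ is the right quantity to measure.
\end{remark}

\begin{remark}
Near a point where $0<v<1$, the range of $v$ lies in a compact subinterval of $(0,1)$. An affine change of the temperature scale then gives a system with $m_*>0$. Hence the modulus is logarithmic near every point where the mixture is not pure. We do not know whether \eqref{Eq:mod1} can be improved to a logarithmic modulus at the remaining points.
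\end{remark}

\begin{remark}
The choice $e_i(s)=s+i\nu$, $c_i(s)=s-i\nu$, $v=1-u$, $\B=-\A$ gives the scalar two-phase Stefan problem. For it, \eqref{Eq:mod2} is a modulus of the same type as in \cite{BKU, Liao1}. We treat only fluxes of linear growth, that is, $p=2$ in the notation of \cite{Liao2}.
\end{remark}

In the variables $u_1=u$ and $u_2=-v$, the two equations of \eqref{Eq:model} have the same form, and $\chi\in H(u_1+u_2)$. Each further component of the alloy adds one equation of this form.

\begin{theorem}\label{Thm:three}
Let $N\ge2$. There are bounded, measurable, symmetric and uniformly elliptic matrices $\kappa_j(x,t)$, and a bounded weak solution to
\begin{equation}\label{Eq:three}
\pl_t(u_j+\chi)-\dvg(\kappa_jDu_j)=0\quad(j=1,2,3),\qquad \chi\in H(u_1+u_2+u_3)
\end{equation}
in $\R^N\times\R$, such that no $u_j$ has a representative that is continuous at the origin.
\end{theorem}

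In Section~\ref{S:exist} we also construct global weak solutions to \eqref{Eq:system}, to which Theorem~\ref{Thm:main} applies.

\subsection{Definition of solution}
A \emph{bounded weak solution} to \eqref{Eq:system} is a triple of functions in $L^\infty(E_T)$ with
\[
u,v\in L^2_{\loc}\big(0,T;W^{1,2}_{\loc}(E)\big),\qquad 0\le v\le1,\qquad \chi\in H(u-v)\quad\text{ a.e.},
\]
which satisfies the two equations in the sense of distributions. No time derivative is assumed to exist, and the solution need not be a limit of regularized solutions. We abbreviate
\[
\ee=e(u,\chi),\qquad \cc=c(v,\chi),\qquad w=\max\{u,v\}.
\]
A \emph{Lebesgue time} is a Lebesgue point of the map $t\mapsto(u,v,\chi)(\cdot,t)\in L^1_{\loc}(E)$. Almost every time is a Lebesgue time.

\section{Preliminaries}

The class of solutions is invariant under translations and parabolic dilations. It is also invariant under the \emph{reflection}
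\begin{equation}\label{Eq:reflect}
(u,v,\chi,\A,\B)\mapsto(1-u,1-v,1-\chi,-\A,-\B),
\end{equation}
in which $e_i(s)$ and $c_i(s)$ are replaced by $-e_{1-i}(1-s)$ and $-c_{1-i}(1-s)$. The reflection preserves $\Lambda$ and $m_*$, and it exchanges solid and liquid.

We use three standard facts from \cite[Chapter~I]{DB}. If $f$ vanishes on the lateral boundary of a cylinder, then
\begin{equation}\label{Eq:sob}
\iint|f|^{2(1+\frac2N)}\le\gm\Big(\iint|Df|^2\Big)\Big(\essup_t\int f^2\Big)^{\frac2N}.
\end{equation}
If $f\in W^{1,1}(K_r)$ and $k<k'$, then, with all sets taken in $K_r$,
\begin{equation}\label{Eq:iso}
(k'-k)\,|[f>k']|\le\frac{\gm r^{N+1}}{|[f\le k]|}\int_{[k<f<k']}|Df| .
\end{equation}
Finally, non-negative numbers $X_n$ tend to zero if, for some $C,b>1$,
\begin{equation}\label{Eq:fast}
X_{n+1}\le Cb^nX_n^{1+\frac2N}\quad\text{ and }\quad X_0\le C^{-\frac N2}b^{-\frac{N^2}4}.
\end{equation}

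\subsection{Entropies}
We begin with a chain rule in the spirit of \cite{AL}.

\begin{lemma}\label{Lm:chain}
Let $W\in L^\infty(E_T;\R^n)$ satisfy $\pl_tW=\dvg\F+f$, with $\F\in L^2_{\loc}$ and $f\in L^1_{\loc}$. Let $Z$ and $\xi$ be bounded, with $D\xi\in L^2_{\loc}$. Suppose that
\[
Z(z')-Z(z)\ge\xi(z)\cdot\big(W(z')-W(z)\big)
\]
for all $z,z'$ outside a null set. Then $\pl_tZ=\dvg(\xi\F)-D\xi:\F+\xi\cdot f$.
\end{lemma}

\begin{proof}
Let $\F_h$ and $f_h$ be the averages over $(t,t+h)$, so that $h^{-1}(W(\cdot,t+h)-W(\cdot,t))=\dvg\F_h+f_h$. For a test function $\varphi\ge0$, this identity may be tested with $\xi\varphi$. For small $h>0$ we obtain
\[
\iint\frac{Z(x,t+h)-Z(x,t)}{h}\,\varphi\ge\iint\big[-\F_h:D(\xi\varphi)+f_h\cdot\xi\varphi\big].
\]
For $h<0$ the opposite inequality holds. Let $h\to0$ from both sides.
\end{proof}

We say that $Z$ \emph{has flux $\F$ and dissipation $\D$} if $\F\in L^2_{\loc}$, $\D\in L^1_{\loc}$ and
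\[
\pl_tZ-\dvg\F+\D=0 .
\]
Every $Z$ below is a continuous function of $(u,v,\chi)$. Suppose that $Z,\D\ge0$ and $|\F|^2\le\mathcal R\D$ for some bounded $\mathcal R\geq0$. Then, for Lebesgue times $t_1<t_2$ and Lipschitz $\zeta$ vanishing on the lateral boundary, Young's inequality gives
\begin{equation}\label{Eq:basic}
\int\zeta^2Z\Big|_{t_2}+\frac12\int_{t_1}^{t_2}\!\!\int\zeta^2\D\le\int\zeta^2Z\Big|_{t_1}+2\int_{t_1}^{t_2}\!\!\int\big(Z|\zeta\pl_t\zeta|+\mathcal R|D\zeta|^2\big).
\end{equation}

Set $g=\nu/m$ on $(0,1)$ and $g=0$ elsewhere. On $(0,1)$ we have $\Lambda^{-2}\le g(s)\le\Lambda^2/(s(1-s))$. The fields $Dv$ and $\B$ vanish a.e.\ on $[v=0]\cup[v=1]$, and all products containing them are taken to be zero there.

\begin{lemma}\label{Lm:m}
For $0<k\le l<1$,
\begin{gather}
m(l)\le\gm\frac lk\,m(k),\qquad m(k)\le\gm\frac{1-k}{1-l}\,m(l),\label{Eq:m1}\\
\frac{k}{\gm l}\frac{(l-k)^2}{m(k)}\le\int_k^lg(s)(l-s)\ds\le\gm\frac{(l-k)^2}{m(k)},\qquad
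m(l)\Big(\int_k^lg\ds\Big)^2\le\gm\frac lk\frac{(l-k)^2}{m(k)}.\label{Eq:m2}
\end{gather}
The same holds with $m+\eps$ and $\nu/(m+\eps)$ in place of $m$ and $g$, uniformly in $\eps>0$.
\end{lemma}

\begin{proof}
We have $|m(l)-m(k)|\le\Lambda(l-k)$ and $l-k\le l(1-k)$. Together with the lower bound for $m$, this gives \eqref{Eq:m1}. The first part of \eqref{Eq:m2} follows from \eqref{Eq:m1} and $\frac{l-s}{1-s}\le\frac{l-k}{1-k}$. For the second part, \eqref{Eq:m1} gives
\[
\sqrt{m(l)}\,g(s)\le\gm\sqrt{\frac{l}{k\,m(k)}}\sqrt{\frac{1-k}{1-s}}\qquad\text{ for }k<s<l,
\]
and the integral of the last factor over $(k,l)$ is at most $2(l-k)$. The argument applies to $m+\eps$ without change.
\end{proof}

For a level $s$ put
\[
a_s=e(u,\chi)-e(s,\chi),\qquad b_s=c(v,\chi)-c(s,\chi).
\]
They have the signs of $u-s$ and $v-s$, and they are comparable to these differences. Terms containing $g(s)b_s$ are zero for $s\notin(0,1)$. For $s>0$ define
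\[
P_s=(a_s)_++g(s)(b_s)_+ .
\]
These are two-component analogues of the Kruzhkov entropies used for scalar equations in \cite{Car}. The key point is that $P_s$ is the maximum of the following \emph{affine} functions of $(\ee,\cc)$:
\begin{equation}\label{Eq:affine}
\begin{aligned}
P_s^{00}&=0,\\
P_s^{10}&=\ee-e_1(s)=a_s-(1-\chi)\nu(s),\\
P_s^{01}&=g(s)\big(\cc-c_0(s)\big)=g(s)b_s-\chi\nu(s),\\
P_s^{11}&=\ee-e_0(s)+g(s)\big(\cc-c_0(s)\big)=a_s+g(s)b_s .
\end{aligned}
\end{equation}
The last two are used only for $s<1$.

\begin{lemma}\label{Lm:convex}
Let $(u,v,\chi)$ and $(u',v',\chi')$ be two states satisfying the constraints in \eqref{Eq:system}. Put $i=\one_{[u>s]}$ and $j=\one_{[v>s]}$, and let primes refer to the second state. Then
\[
P_s'-P_s-i(\ee'-\ee)-j\,g(s)(\cc'-\cc)\ge|i-i'|\,|a_s'|+|j-j'|\,g(s)|b_s'|\ge0 .
\]
\end{lemma}

\begin{proof}
If $(i,j)=(1,0)$, then $u>v$ and $\chi=1$. If $(i,j)=(0,1)$, then $u<v$ and $\chi=0$. So in all four cases $P_s=P_s^{ij}$ at the first state. The left-hand side therefore equals $P_s-P_s^{ij}$ evaluated at the second state. By \eqref{Eq:affine}, $P_s^{ij}\le i\,a_s+j\,g(s)b_s$ at every state, and the claim follows.
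\end{proof}

\begin{proposition}\label{Prop:entropy}
For $k>0$, the function $\Phi_k=\int_k^\infty P_s\ds$ has flux and dissipation
\[
\F_k=(u-k)_+\A+G_k(v)\B,\qquad \D_k=\one_{[u>k]}\A\cdot Du+\one_{[v>k]}g(v)\B\cdot Dv,
\]
where $G_k(v)=\int_k^\infty g(s)\one_{[v>s]}\ds$.
\end{proposition}

\begin{proof}
By \eqref{Eq:m2}, $\Phi_k$ is bounded. Since $G_k$ may be unbounded, we introduce the weight $\vartheta_\eps=m/(m+\eps)$ on $(0,1)$, with $\vartheta_\eps=1$ elsewhere. Multiply the inequality of Lemma~\ref{Lm:convex} by $\vartheta_\eps(s)$ and integrate over $s>k$. This shows that Lemma~\ref{Lm:chain} applies with $W=(\ee,\cc)$ and
\[
Z=\int_k^\infty\vartheta_\eps P_s\ds,\qquad
\xi=\Big(\int_k^\infty\vartheta_\eps\one_{[u>s]}\ds,\ \int_k^\infty\vartheta_\eps g\one_{[v>s]}\ds\Big).
\]
Hence $Z$ has flux $\F^\eps=\xi_1\A+\xi_2\B$ and dissipation
\[
\D^\eps=\one_{[u>k]}\vartheta_\eps(u)\A\cdot Du+\one_{[v>k]}\frac{\nu(v)}{m(v)+\eps}\,\B\cdot Dv .
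\]
By Lemma~\ref{Lm:m}, $|\F^\eps|\le\gm|Du|+C\sqrt{\D^\eps}$ with $C$ independent of $\eps$. Testing with the square of a cutoff function, we find that $\D^\eps$ is bounded in $L^1_{\loc}$. By monotone convergence, $\D_k\in L^1_{\loc}$; here we use that $Du=0$ a.e.\ on each level set of $u$. By \eqref{Eq:m2} it follows that $G_k(v)|Dv|\in L^2_{\loc}$. Dominated convergence now lets us pass to the limit $\eps\to0$.
\end{proof}

Adding $\Phi_{1/2}$ to its reflection, we obtain the \emph{total entropy}
\[
S=\int_{1/2}^ua_s\ds+\int_{1/2}^vg(s)b_s\ds .
\]
With $G(v)=\int_{1/2}^vg\ds$, it has flux and dissipation
\[
\F_S=(u-\tfrac12)\A+G(v)\B,\qquad \D_S=\A\cdot Du+g(v)\B\cdot Dv .
\]
By \eqref{Eq:m2} and its reflection, there is $S_o\geq1$, depending only on the data, such that
\begin{equation}\label{Eq:S}
0\le S\le S_o,\qquad |Du|^2+\big(1+G(v)^2\big)|Dv|^2+|\F_S|^2\le\gm\D_S .
\end{equation}
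The bound $0\le S\le S_o$ holds for every value of $\chi\in[0,1]$ in the formula for $S$.

\subsection{Energy estimates}
Let $\beta(k)=m(k)$ for $0<k<1$ and $\beta(k)=1$ for $k\ge1$. Put
\[
\mathcal E_k=\beta(k)(u-k)_+^2+(v-k)_+^2 .
\]

\begin{proposition}\label{Prop:energy}
Let $k>0$, and suppose that $v\le2k$ in $K_R\times(t_1,t_2)$, where $t_1$ is a Lebesgue time. For every Lipschitz $\zeta$ vanishing on the lateral boundary,
\begin{multline*}
\essup_{t_1<t<t_2}\int\zeta^2\mathcal E_k+\iint\zeta^2\Big(\beta(k)|D(u-k)_+|^2+|D(v-k)_+|^2\Big)\\
\le\gm\int\zeta^2\mathcal E_k\Big|_{t_1}+\gm\iint\big(|D\zeta|^2+|\zeta\pl_t\zeta|\big)\mathcal E_k .
\end{multline*}
\end{proposition}

\begin{proof}
Let $k<1$. By Lemma~\ref{Lm:m} and $v\le2k$, the function $\beta(k)\Phi_k$ is comparable to $\mathcal E_k$. For the same reason, $\beta(k)\D_k$ controls the two gradient terms, and $|\beta(k)\F_k|^2\le\gm\mathcal E_k\,\beta(k)\D_k$. Apply \eqref{Eq:basic}. For $k\ge1$ the argument is the same, and all terms with $v$ vanish.
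\end{proof}

We need intervals of levels on which $\beta$ is essentially constant. Given $0<h\le\mu/2$, let $k=\mu-\frac34h$ if this number is at least $1$, and let $k=\mu-h$ otherwise. We call
\[
[k,k+\tfrac18h]\subset[\mu-h,\mu-\tfrac12h]
\]
the \emph{window of $(\mu,h)$}, and $\beta=\beta(k)$ its \emph{weight}. Either the window lies in $[1,\infty)$, or it lies in $[h,1-\frac18h]$. Hence, by \eqref{Eq:m1} and \eqref{Eq:diagram},
\begin{equation}\label{Eq:window}
\gm^{-1}\beta\le\beta(k')\le\gm\beta\quad\text{ for all $k'$ in the window},\qquad \gm^{-1}\min\{h,1\}\le\beta\le\Lambda .
\end{equation}
Since $\mu\le2k$, Proposition~\ref{Prop:energy} applies at all these levels wherever $w\le\mu$.

\subsection{A De Giorgi type lemma}\label{S:DG}
Consider two coaxial cylinders
\[
\Q=K_R\times(t_1,t_3),\qquad \Q'=K_{R'}\times(t_2,t_3),
\]
with $R'<R$ and $t_1<t_2$, and put $\varrho=\min\{R-R',\sqrt{t_2-t_1}\}$.

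\begin{lemma}\label{Lm:DG}
There is $\alpha_o>0$, depending only on the data, with the following property. Let $w\le\mu$ in $\Q$ and $0<h\le\mu/2$. Let $[k,k+\frac18h]$ be the window of $(\mu,h)$ and $\beta$ its weight.
\begin{enumerate}
\item[(i)] If $|[v>\mu-h]\cap\Q|\le\alpha_o\varrho^{N+2}$, then
\[
|[v>k+\tfrac1{16}h]\cap\Q'|\le\beta\,|[u>k]\cap\Q| .
\]
\item[(ii)] If $|[w>\mu-h]\cap\Q|\le\alpha_o\varrho^{N+2}$, then $w\le\mu-\frac12h$ a.e.\ in $\Q'$.
\end{enumerate}
If $w\le\mu-h$ in $K_R\times(t',t_1)$ for some $t'<t_1$, then one may take $t_2=t_1$ and $\varrho=R-R'$.
\end{lemma}

\begin{proof}
Let $k_n=k+\frac1{16}h(1-2^{-n})$. Let $\Q_n$ be the usual cylinders shrinking from $\Q$ to $\Q'$, with cutoff functions satisfying $|D\zeta|^2+|\pl_t\zeta|\le\gm4^n\varrho^{-2}$. In the situation of the last sentence, take $\zeta$ independent of time and start from a Lebesgue time in $(t',t_1)$. The truncations then vanish up to time $t_1$. Put
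\[
U_n=\varrho^{-N-2}|[u>k_n]\cap\Q_n|,\qquad V_n=\varrho^{-N-2}|[v>k_n]\cap\Q_n| .
\]
By \eqref{Eq:window}, the right-hand side in Proposition~\ref{Prop:energy} is at most $\gm4^nh^2\varrho^N(\beta U_n+V_n)$. We apply \eqref{Eq:sob} separately to $\zeta(v-k_n)_+$ and to $\zeta(u-k_n)_+$. For some $b=b(N)$, this gives
\begin{equation}\label{Eq:rec}
V_{n+1}\le\gm b^n(\beta U_n+V_n)^{1+\frac2N},\qquad U_{n+1}\le\gm b^n(U_n+\beta^{-1}V_n)^{1+\frac2N}.
\end{equation}

(i) Both sequences are non-increasing. If $V_n\le\beta U_0$ for some $n$, we are done. Otherwise $\beta U_n\le V_n$ for all $n$, so that $V_{n+1}\le\gm b^nV_n^{1+2/N}$. Then $V_n\to0$ by \eqref{Eq:fast}, provided $\alpha_o$ is small.

(ii) Apply (i) with the cylinder $\Q''$ halfway between $\Q$ and $\Q'$ in place of $\Q'$, after decreasing $\alpha_o$. Then run the iteration a second time, from $\Q''$ to $\Q'$ and from the level $k+\frac1{16}h$ to the level $k+\frac18h$. For the new sequences put $X_n=U_n+\beta^{-1}V_n$. By (i), $X_0\le\gm\alpha_o$. By \eqref{Eq:rec} and $\beta\le\Lambda$, we have $X_{n+1}\le\gm b^nX_n^{1+2/N}$. Hence $X_n\to0$ if $\alpha_o$ is small.
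\end{proof}

The point of the lemma is that $\alpha_o$ does not depend on $\beta$.

\subsection{Expansion of positivity}

\begin{lemma}\label{Lm:exp}
There are $\theta,\eta\in(0,1)$, depending only on the data, with the following property. Let $\frac12\theta\rho^2\le\tau\le\theta\rho^2$ and $h>0$. Suppose that $w\le\mu$ in $K_{6\rho}(y)\times(t,t+\tau)$, and that $w\le\mu-h$ in $K_\rho(y)\times(t',t)$ for some $t'<t$. Then
\[
w\le\mu-\eta h\quad\text{ a.e.\ in }K_{2\rho}(y)\times(t+\tfrac12\tau,t+\tau).
\]
\end{lemma}

\begin{proof}
Let $\rho=1$ and $(y,t)=(0,0)$. Since $v\ge0$, we have $h\le\mu$. Fix $\theta=4^{-N-1}\min\{\alpha_o,1\}$. Then Lemma~\ref{Lm:DG}(ii), with initial information and with $h/2$ in place of $h$, gives
\begin{equation}\label{Eq:core}
w\le\mu-\tfrac14h\quad\text{ in }K_{1/2}\times(0,\tau).
\end{equation}
Put $h_j=2^{-j-2}h$ for $j\ge0$, and $\Q_i=K_{6-i}\times(\frac i8\tau,\tau)$ for $0\le i\le4$. Let $[k_j,k_j+\frac18h_j]$ be the window of $(\mu,h_j)$, let $\beta_j$ be its weight, and put $l_j=k_j+\frac1{16}h_j$.

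Let $f$ be one of $u$ and $v$. Suppose that, for some $i$ and $j_o$,
\begin{equation}\label{Eq:grad}
\iint_{\Q_i}|D(f-l_j)_+|^2\le\gm h_j^2\quad\text{ for all }j\ge j_o .
\end{equation}
Apply \eqref{Eq:iso} on each time slice, with the levels $l_j$ and $l_j+\frac1{16}h_j$, and use \eqref{Eq:core}. Integration in time and H\"older's inequality give
\[
|[f>\mu-h_{j+1}]\cap\Q_i|^2\le\gm\,|[\mu-h_j<f\le\mu-h_{j+1}]\cap\Q_i| .
\]
Summing over $j$, we obtain
\begin{equation}\label{Eq:shrink}
|[f>\mu-h_j]\cap\Q_i|\le\gm(j-j_o)^{-1/2}\quad\text{ for }j>j_o .
\end{equation}

For $f=v$, Proposition~\ref{Prop:energy} gives \eqref{Eq:grad} with $i=1$ and $j_o=0$, because $\beta_j\le\Lambda$. By \eqref{Eq:shrink} there is $j_1$, depending only on the data, such that Lemma~\ref{Lm:DG}(i) applies to $\Q_1$ and $\Q_2$ for every $j\ge j_1$. Thus
\[
|[v>l_j]\cap\Q_2|\le\gm\beta_j\quad\text{ for }j\ge j_1 .
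\]
Insert this into Proposition~\ref{Prop:energy} at the level $l_j$, and divide by $\beta_j$. We obtain \eqref{Eq:grad} for $f=u$, with $i=3$ and $j_o=j_1$.

So \eqref{Eq:shrink} holds on $\Q_3$ for both functions. For some $j_2$ depending only on the data, Lemma~\ref{Lm:DG}(ii) then gives $w\le\mu-\frac12h_{j_2}$ in $\Q_4$.
\end{proof}

The next version has a power-like dependence on the size of the initial information. As in \cite{Liao1, Liao2}, this is what leads to a logarithmic modulus.

\begin{lemma}\label{Lm:power}
There is $\dl_o\in(0,\frac18]$, depending only on the data, with the following property. Let $R\ge2$, and let $w\le\mu$ in $K_{R+1}\times(-2,0)$. Let $\dl\le\dl_o$ be a power of $\frac12$, let $r\le1/R$, and let $K_r(y)\subset K_R$. If
\[
|[w(\cdot,t_o)>\mu-\dl]\cap K_r(y)|\le\dl^2|K_r|
\]
at a Lebesgue time $t_o\in(-2,-1)$, then
\[
w\le\mu-(\dl r)^\gm e^{-\gm R^2}\quad\text{ a.e.\ in the cylinder $Q_{1/(\gm R)}$ with vertex }(0,0).
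\]
\end{lemma}

\begin{proof}
Again $\dl\le\mu$. Let $k$ be the lower end of the window of $(\mu,\frac12\dl)$. Its weight satisfies $\beta\ge\dl/\gm$. Put $t_1=t_o+\dl^2r^2$. Proposition~\ref{Prop:energy}, with a cutoff function independent of time, gives
\[
\beta\int_{K_{r/2}(y)}(w(\cdot,t)-k)_+^2\le\gm\dl^4r^N\quad\text{ for a.e.\ }t\in(t_o,t_1).
\]
Since $k\le\mu-\frac14\dl$, the set $[w>\mu-\frac18\dl]$ fills at most a fraction $\gm\dl$ of $K_{r/2}(y)\times(t_o,t_1)$. Divide $K_{r/2}(y)$ into cubes of edge $2\dl r$. For one of them, say $K_{\dl r}(y_1)$, the same bound holds in $K_{\dl r}(y_1)\times(t_o,t_1)$. If $\dl_o$ is small, Lemma~\ref{Lm:DG}(ii) gives
\[
w\le\mu-\tfrac1{16}\dl\quad\text{ in }K_{\dl r/2}(y_1)\times(t_1-\tfrac14\dl^2r^2,t_1).
\]

Now use Lemma~\ref{Lm:exp} to double the radius until it reaches a value $\rho\in(\frac1{16R},\frac1{8R}]$. This takes at most $\gm\ln\frac1{\dl r}$ steps, and it ends at a time $t_2\in(-2,-\frac12)$.

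Finally, let $n=\lceil|t_2|/(\theta\rho^2)\rceil\le\gm R^2$ and $\tau=|t_2|/n$. Apply Lemma~\ref{Lm:exp} another $n$ times with these values of $\rho$ and $\tau$, moving the center by $-y_1/n$ after each step. This is allowed because $R/n\le\rho$. All cubes used lie in $K_{R+1}$, and we arrive at the cylinder $K_\rho\times(-\frac12\tau,0)$. Each step costs a factor $\eta$, which proves the claim.
\end{proof}

\subsection{A criterion for a single phase}\label{S:single}

\begin{lemma}\label{Lm:single}
There is $\alpha_1>0$, depending only on the data, with the following property. Let $0<h<1$, and let $[k_o,k_o+h]$ be contained in $[h,1-h]$ or in $[1,\infty)$. If
\[
\big|\big([u<k_o+h]\cup[v>k_o]\big)\cap Q_1\big|\le\alpha_1h^{9(N+2)},
\]
then $u-v\ge\frac12h$ a.e.\ in $Q_{1/2}$.
\end{lemma}

\begin{proof}
For small $\alpha_1$ the hypothesis forces $k_o+h\le\|u\|_\infty$. Let $J=[k,k']$ be a subinterval of $[k_o,k_o+h]$ with $|J|\ge\frac12h$. Put
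\[
p=\int_J\one_{[u<s]}\ds,\qquad q=\int_J\one_{[v>s]}\ds,\qquad \Gamma=|Dp|+|Dq|,
\]
and let $\mathcal A=[u<k']\cup[v>k]$. If $u\le v$, then $p+q\ge|J|$. Therefore
\begin{equation}\label{Eq:liquid}
p+q<|J|\quad\Longrightarrow\quad\chi=1,\quad u>k,\quad v<k' .
\end{equation}
Our aim is an energy estimate for $p+q$ whose right-hand side involves only the measure of $\mathcal A$.

\smallskip
\emph{Step 1: the entropy of the interval $J$.} With $(a)_-=\max\{-a,0\}$, let
\[
L=\Phi_k-\Phi_{k'}-\int_JP_s^{10}\ds=\int_J\big[(a_s)_-+g(s)(b_s)_++(1-\chi)\nu(s)\big]\ds .
\]
By Proposition~\ref{Prop:entropy} and the first equation of the system, $L$ has flux and dissipation
\[
\F_L=-p\A+G_J\B,\qquad \D_L=\one_J(u)\A\cdot Du+\one_J(v)g(v)\B\cdot Dv\ge\gm^{-1}\Gamma^2,
\]
where $G_J=G_k(v)-G_{k'}(v)$. Since $g\le\gm/h$ on $J$, we have
\[
0\le G_J\le\gm\one_{[q>0]},\qquad \gm^{-1}(p+q)^2\le L\le\gm\one_{\mathcal A}.
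\]
The lower bound for $L$ holds for every value of $\chi\in[0,1]$ in its formula. By \eqref{Eq:liquid} and \eqref{Eq:S},
\begin{equation}\label{Eq:FL}
|\F_L|\le\gm\Gamma\quad\text{ on }[p+q<|J|],\qquad |\F_L|\le\gm\sqrt{\D_S}\quad\text{ everywhere}.
\end{equation}
Thus $\D_L$ controls $\F_L$ except on the set $[p+q\ge|J|]$.

\smallskip
\emph{Step 2: localizing the total entropy.} Choose $\lambda=\gm h^{-2}\geq1$ so that $\lambda L\ge S_o+1$ whenever $p+q\ge|J|$, for every value of $\chi$. Let $W=S+\lambda L$. Define the convex function $\Psi$ by
\[
\Psi(0)=0,\qquad \Psi'(s)=\min\{(s-S_o)_+,1\}^2 .
\]
Then $(\Psi'')^2\le4\Psi'$. Moreover, $\Psi'(W)=1$ on $[p+q\ge|J|]$, and $\Psi(W)=\Psi'(W)=0$ outside $\mathcal A$.

The function $W$ may jump across the interface, but $\Psi'(W)$ does not. Indeed, let $W_1$ be given by the formula for $W$ with $\chi$ replaced by $1$. By \eqref{Eq:liquid} and the choice of $\lambda$, we have $\Psi'(W)=\Psi'(W_1)$. Put
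\[
\xi_1=u-\tfrac12-\lambda p,\qquad \xi_2=G(v)+\lambda G_J .
\]
Then $W$ has flux $\F_W=\xi_1\A+\xi_2\B$. The function $W_1$ is the sum of a function of $u$ and a function of $v$, and
\[
DW_1=e_1'(u)\xi_1Du+c_1'(v)\xi_2Dv\in L^2_{\loc}.
\]
To justify this, truncate $v$ away from $0$ and $1$ and use \eqref{Eq:S}. Hence Lemma~\ref{Lm:chain} applies with $Z=\Psi(W)$ and $\xi=\Psi'(W)$. It shows that $\Psi(W)$ has flux $\Psi'\F_W$ and dissipation
\[
\Psi'(\D_S+\lambda\D_L)+\Psi''DW_1\cdot\F_W .
\]

In the product $DW_1\cdot\F_W$ the two diagonal terms are non-negative, so
\[
DW_1\cdot\F_W\ge-\gm\,|\xi_1Du|\,|\xi_2Dv| .
\]
Where $\Psi''\ne0$ we have $L>0$ and $p+q<|J|$. By \eqref{Eq:liquid}, at least one of $u$ and $v$ then lies in $(k,k')$. For that function, the corresponding factor is at most $\gm\lambda\Gamma$; in the case of $v$ we use $|G(v)|\le\gm/h$. The other factor is at most $\gm\lambda\sqrt{\D_S}$, by \eqref{Eq:S}. Therefore
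\[
\Psi''DW_1\cdot\F_W\ge-\gm\lambda^2\,\Gamma\sqrt{\Psi'\D_S}\ge-\tfrac12\Psi'\D_S-\gm\lambda^4\Gamma^2 .
\]

\smallskip
\emph{Step 3: the iteration.} Let $Y=\Psi(W)+\gm_1\lambda^4L$, where $\gm_1$ is a large constant depending on the data. By Steps 1 and 2,
\[
(p+q)^2\le Y\le\gm\lambda^4\one_{\mathcal A},\qquad \D_Y\ge\tfrac12\Psi'\D_S+\Gamma^2 .
\]
By \eqref{Eq:S} and \eqref{Eq:FL}, the flux of $Y$ satisfies $|\F_Y|^2\le\gm\lambda^8\one_{\mathcal A}\D_Y$. So for cutoff functions vanishing on the parabolic boundary, \eqref{Eq:basic} gives
\[
\essup_t\int\zeta^2(p+q)^2+\iint\zeta^2|D(p+q)|^2\le\gm h^{-16}\iint_{\mathcal A}\big(|D\zeta|^2+|\zeta\pl_t\zeta|\big).
\]

Let $J_n$ be obtained from $[k_o,k_o+h]$ by removing a length $\frac14h(1-2^{-n})$ at each end. Let $p_n$, $q_n$ and $\mathcal A_n$ be the corresponding objects, and put $X_n=|\mathcal A_n\cap Q_{(1+2^{-n})/2}|$. On $\mathcal A_{n+1}$ we have $p_n+q_n\ge2^{-n-3}h$. Hence \eqref{Eq:sob} gives
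\[
X_{n+1}\le\gm b^nh^{-18(1+\frac2N)}X_n^{1+\frac2N}.
\]
By \eqref{Eq:fast}, $X_n\to0$ if $\alpha_1$ is small. Thus $u\ge k_o+\frac34h$ and $v\le k_o+\frac14h$ in $Q_{1/2}$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:main}}

For a cylinder $Q$, define the \emph{joint oscillation}
\[
\Omega(Q)=\essup_Q\max\{u,v\}-\essinf_Q\min\{u,v\}.
\]
It controls the oscillations of $u$ and of $v$, and it is at most $1+2\|u\|_\infty$. For $0<h\le\frac1{16}$ put
\[
\LL(h)=\min\Big\{\ln\frac1h,\frac1{m_*}\Big\}\ge\Lambda^{-1},
\]
with $1/m_*=\infty$ if $m_*=0$. The theorem will follow by iterating the next statement.

\begin{proposition}\label{Prop:osc}
Let $Q_\rho\subset E_T$ and $0<h\le\frac1{16}$, and suppose that $\Omega(Q_\rho)\ge16h$. Then one of the following holds, with $\gm$ depending only on the data:
\begin{enumerate}
\item[(a)] $\Omega(Q_{h^\gm\rho})\le\Omega(Q_\rho)-h^{\gm\LL(h)}$;
\item[(b)] $\chi\equiv1$ in $Q_{h^\gm\rho}$, or $\chi\equiv0$ in $Q_{h^\gm\rho}$.
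\end{enumerate}
\end{proposition}

\subsection{Parameters and alternatives}
Let $\ell=\ln\frac1h>1$. Let $n\ge2$ be a large number, to be fixed in terms of the data. Until it is fixed, the constants $\gm$ do not depend on $n$. Let $\dl$ be the power of $\frac12$ in $(\frac12h^n,h^n]$, and put
\[
\LL_\dl=1+\int_\dl^{1-\dl}g\ds,\qquad R=\big\lceil n\sqrt{\ell\LL_\dl}\,\big\rceil,\qquad r=\dl^7 .
\]
Then
\begin{equation}\label{Eq:param}
\LL_\dl\le\gm n\LL(h),\qquad \LL_\dl\le R^2,\qquad 2\le R\le\gm n^2\ell\le\gm n^2h^{-1}.
\end{equation}
For large $n$ we have $\dl\le\dl_o$ and $r\le1/R$, uniformly in $h$.

After a translation and a dilation, the given cylinder is $Q_{2R}$ with vertex $(0,0)$. Let $\mu^+$ be the essential supremum of $\max\{u,v\}$ over it, and let $\mu^-$ be the essential infimum of $\min\{u,v\}$. Put $\omega=\mu^+-\mu^-\ge16h$. By \eqref{Eq:basic} and \eqref{Eq:S}, there is a Lebesgue time $t_o\in(-2,-1)$ such that
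\begin{equation}\label{Eq:slice}
\int_{K_R\times\{t_o\}}\big(|Du|^2+|Dv|^2\big)\le\gm R^N .
\end{equation}
Divide $K_R$ into cubes of edge $2r$, as in the local clustering argument of \cite{DGV}. The first alternative is that, at time $t_o$, one of these cubes satisfies
\begin{equation}\label{Eq:alt}
\begin{aligned}
&|[\max\{u,v\}>\mu^+-\dl]\cap K_r(y)|\le\dl^2|K_r|\\
\text{or }\quad&|[\min\{u,v\}<\mu^-+\dl]\cap K_r(y)|\le\dl^2|K_r| .
\end{aligned}
\end{equation}
The second alternative is that both inequalities fail in every cube. We treat it first, since it determines $n$.

\subsection{The second alternative: a single phase}\label{S:second}
All sets in this paragraph and the next are taken at time $t_o$. Apply \eqref{Eq:iso} in each cube, to $-\max\{u,v\}$ and to $\min\{u,v\}$, and sum over the cubes using \eqref{Eq:slice}. We find a set $\mathcal N\subset K_R$ with $|\mathcal N|\le\gm r\dl^{-3}R^N=\gm\dl^4R^N$, outside which
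\[
\max\{u,v\}\ge\mu^+-2\dl,\qquad \min\{u,v\}\le\mu^-+2\dl,\qquad |u-v|\ge\tfrac12\omega .
\]

By reflection we may assume that $u\ge v$ on at least half of $K_R$. Apply \eqref{Eq:iso} to $v-u$ in $K_R$, with the levels $0$ and $\frac14\omega$. The intermediate set lies in $\mathcal N$, so
\[
\omega\,|[v-u>\tfrac14\omega]\cap K_R|\le\gm R\,|\mathcal N|^{1/2}R^{N/2}\le\gm\dl^2R^{N+1}.
\]
Since $\dl\le\omega$, it follows that outside a subset of $K_R$ of measure at most $\gm\dl R^{N+1}$,
\begin{equation}\label{Eq:state}
u\ge\mu^+-2\dl,\qquad v\le\mu^-+2\dl,\qquad \chi=1 .
\end{equation}
For large $n$ such points exist, and hence $-2\dl\le\mu^-\le1$.

We now carry this information forward to time $0$. Let $\bar u=\mu^+$, and let $\bar v$ be the point of $[\dl,1-\dl]$ closest to $\mu^-$. Then $|\bar v-\mu^-|\le3\dl\le h$, and in particular $\bar v<\bar u$. Consider the relative entropy
\begin{align*}
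Z&=S-\int_{1/2}^{\bar v}P^{11}_s\ds-\int_{\bar v}^{\bar u}P_s^{10}\ds\\
&=\int_{\bar u}^ua_s\ds+\int_{\bar v}^vg(s)b_s\ds+(1-\chi)\int_{\bar v}^{\bar u}\nu\ds .
\end{align*}
It differs from $S$ by an affine function of $(\ee,\cc)$. So it has dissipation $\D_S$ and flux
\[
\F_Z=(u-\bar u)\A+\bar G(v)\B,\qquad\text{ where }\bar G(v)=G(v)-G(\bar v).
\]
The three terms of $Z$ are non-negative. The first is comparable to $(u-\bar u)^2$, and the second to
\[
\Xi=\int_{\bar v}^vg(s)(v-s)\ds=\int_{\bar v}^v\bar G(s)\ds .
\]
We claim that
\begin{equation}\label{Eq:Z}
\gm^{-1}\big[(u-\bar u)^2+(v-\bar v)^2\big]\le Z\le\gm\LL_\dl,\qquad |\F_Z|^2\le\gm\LL_\dl\,Z\,\D_S .
\end{equation}
The lower bound follows from $g\ge\Lambda^{-2}$. For the rest, let $v>\bar v$; the other case is symmetric. For $s\in(\bar v,v)$ we have
\[
g(s)(v-s)\le\gm\quad\text{ if }s\ge\tfrac12,\qquad \bar G(s)\le\LL_\dl\quad\text{ if }s\le\tfrac12 .
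\]
This gives $\Xi\le\gm\LL_\dl$. Using also $m(v)\le m(s)+\Lambda(v-s)$, we get
\[
m(v)\bar G(v)^2=2\int_{\bar v}^v\bar G(s)g(s)m(v)\ds\le\gm\int_{\bar v}^v\bar G(s)\big[1+g(s)(v-s)\big]\ds\le\gm\LL_\dl\,\Xi .
\]
This proves \eqref{Eq:Z}.

At the points where \eqref{Eq:state} holds, $|v-\bar v|\le2\dl$. For $s$ between $\bar v$ and $v$ we then have $|v-s|\le2\min\{s,1-s\}$, and therefore $Z\le\gm\dl$. Together with \eqref{Eq:Z}, this gives
\begin{equation}\label{Eq:Z0}
\int_{K_R\times\{t_o\}}Z\le\gm\LL_\dl R^{N+1}h^n .
\end{equation}

As in the proof of Gaussian bounds \cite{Ar}, we use an exponential weight. With $|x|_\infty=\max_i|x_i|$, let
\[
\phi(x)=\big(e^{-\lambda|x|_\infty}-e^{-\lambda R}\big)_+,\qquad \lambda=\sqrt{\ell/\LL_\dl}\le\ell .
\]
Since $\lambda R\ge n\ell$, we have $|D\phi|\le\lambda(\phi+h^n)$ in $K_R$ and $\phi\ge\frac12h$ in $K_1$. Put $y(t)=\int\phi^2Z(\cdot,t)$. By \eqref{Eq:basic}, \eqref{Eq:Z} and $\LL_\dl\lambda^2=\ell$,
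\[
y(t)\le y(t_o)+\gm\ell\int_{t_o}^t\big(y(s)+\LL_\dl R^Nh^{2n}\big)\ds\quad\text{ for a.e.\ }t\in(t_o,0).
\]
Gronwall's inequality costs a factor $e^{\gm\ell}=h^{-\gm}$. Using \eqref{Eq:Z0} and \eqref{Eq:param}, we conclude that
\begin{equation}\label{Eq:small}
\iint_{Q_1}Z\le\gm\,n^{2N+6}\,h^{n-\gm}.
\end{equation}

Finally, let $k_o=\mu^-+2h$ if $\mu^-\le1-4h$, and let $k_o=\mu^-+4h$ otherwise. Since $\mu^-\ge-2\dl$, the interval $[k_o,k_o+h]$ lies in $[h,1-h]$ or in $[1,\infty)$. It also lies in $[\bar v+h,\bar u-h]$. By \eqref{Eq:Z}, we have $Z\ge h^2/\gm$ on $[u<k_o+h]\cup[v>k_o]$. Since $h\le\frac1{16}$, estimate \eqref{Eq:small} lets us fix $n$, depending only on the data, so that the hypothesis of Lemma~\ref{Lm:single} holds. Hence $\chi\equiv1$ in $Q_{1/2}$. The ratio of the radii is $1/(4R)\ge h^\gm$, so (b) holds.

\subsection{The first alternative: reduction of oscillation}
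The number $n$ is now fixed. By reflection, we may assume that the first inequality in \eqref{Eq:alt} holds. Lemma~\ref{Lm:power} gives
\[
\max\{u,v\}\le\mu^+-\dl^{8\gm}e^{-\gm R^2}\quad\text{ in }Q_{1/(\gm R)}.
\]
By \eqref{Eq:param}, $R^2\le\gm\ell\LL(h)$. So the amount subtracted from $\mu^+$ is at least $h^{\gm\LL(h)}$, and the ratio of the radii is at least $1/(\gm R^2)\ge h^\gm$. Thus (a) holds, and Proposition~\ref{Prop:osc} is proved. \qed

\subsection{Derivation of the modulus of continuity}
Fix $h\in(0,\frac1{16}]$. Starting from $Q_\rho$, apply Proposition~\ref{Prop:osc} repeatedly with this $h$. Case (a) can occur at most $\gm h^{-\gm\LL(h)}$ times. So we reach a cylinder $Q_{\rho'}$ with
\[
\ln\frac{\rho}{\rho'}\le\gm\,h^{-\gm\LL(h)}\ln\frac1h,
\]
in which either $\Omega(Q_{\rho'})<16h$, or $\chi$ is identically equal to some $i\in\{0,1\}$.

In the latter case, by \eqref{Eq:diagram} and \eqref{Eq:flux}, each of $e_i(u)$ and $c_i(v)$ solves a uniformly parabolic equation in divergence form with bounded measurable coefficients. The De Giorgi--Nash theorem \cite[Chapter~III]{LSU} then bounds their oscillations over $Q_r$ by $\gm(r/\rho')^{1/\gm}$ for $r<\rho'$.

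In both cases, after enlarging $\gm$,
\[
\essosc_{Q_r}u+\essosc_{Q_r}v\le\gm h\qquad\text{ whenever }\quad\ln\frac\rho r\ge h^{-\gm\LL(h)} .
\]
This condition is satisfied by
\[
h=\exp\Big(-\sqrt{\gm^{-1}\ln\ln\tfrac\rho r}\,\Big),\qquad\text{ and, if $m_*>0$, also by }\quad h=\Big(\ln\frac\rho r\Big)^{-m_*/\gm}.
\]
These choices give \eqref{Eq:mod1} and \eqref{Eq:mod2}. If the chosen $h$ exceeds $\frac1{16}$, the estimate follows from the boundedness of $u$ and $v$. Since the estimates are uniform with respect to the vertex, $u$ and $v$ have continuous representatives. \qed

\section{Three components: proof of Theorem~\ref{Thm:three}}

It suffices to take $N=2$, since further variables can be added trivially. We look for a self-similar solution and choose the coefficients last, as Mooney \cite{Moo} did for parabolic systems in the plane. The latent heat will absorb an angular mode that is common to the three equations.

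Let $(r,\varphi)$ be polar coordinates for $y\in\R^2$, and put $\psi_j=\varphi-\frac{2\pi j}3$. Note that $\cos3\psi_j=\cos3\varphi$. Define
\[
f(r)=\begin{cases}r,&0<r\le1,\\ 1,&1<r\le10,\\ \exp(r^{-2}-10^{-2}),&r>10,\end{cases}
\qquad
b(r)=\begin{cases}\frac16r^3,&0<r\le1,\\ \frac76+\ln r,&1<r\le10,\\ \frac76+\ln10+2fr^{-2},&r>10.\end{cases}
\]
A direct computation shows that $rf'+b$ is continuous and
\begin{equation}\label{Eq:ode}
(rf'+b)'=\frac fr+\frac12r^2f' .
\end{equation}
The measure $r^{-2}b'$ on $(0,\infty)$, which has atoms at $1$ and $10$, has finite total variation. So there is a bounded function $X(r)$ with $X'=-2r^{-2}b'$, and $X$ has a limit at infinity. Put
\[
U_j=f(r)\cos\psi_j,\qquad \F_j=DU_j+\frac br\big(\cos\psi_j-\cos3\varphi\big)\frac y{|y|}.
\]
Then $U_1+U_2+U_3=0$. By \eqref{Eq:ode},
\begin{equation}\label{Eq:profile}
\dvg\F_j=\tfrac12rf'\cos\psi_j-\frac{b'}r\cos3\varphi=\tfrac12\,y\cdot D\big(U_j+X\cos3\varphi\big)
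\end{equation}
in the sense of distributions away from the origin. The identity extends across the origin, because $\F_j$, $U_j$ and $X$ are bounded.

We check ellipticity. We have
\[
\cos\psi_j-\cos3\varphi=4\cos\psi_j\sin^2\psi_j,\qquad |DU_j|\ge\frac fr|\sin\psi_j|,\qquad 0\le b\le5f .
\]
Hence $|\F_j|\le21|DU_j|$. Moreover,
\[
\F_j\cdot DU_j=|DU_j|^2+\frac{4bf'}r\cos^2\psi_j\sin^2\psi_j .
\]
The last term is non-negative for $r<10$. For $r>10$ we have $f'=-2fr^{-3}$ and $16b\le64\le r^2f$, so this term is at least $-\frac12f^2r^{-2}\sin^2\psi_j$. Therefore $\F_j\cdot DU_j\ge\frac12|DU_j|^2$ everywhere. It follows that the symmetric matrix
\[
\kappa_j=I-\frac{DU_j\otimes DU_j}{|DU_j|^2}+\frac{\F_j\otimes\F_j}{\F_j\cdot DU_j},
\]
with $\kappa_j=I$ where $DU_j=0$, is bounded and uniformly elliptic. It satisfies $\kappa_jDU_j=\F_j$.

Choose $\eps>0$ with $\eps\|X\|_\infty\le\frac12$. For $t<0$ put $y=x/\sqrt{-t}$ and
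\[
u_j=\eps U_j(y),\qquad \chi=\tfrac12+\eps X(|y|)\cos3\varphi,\qquad \kappa_j=\kappa_j(y).
\]
By \eqref{Eq:profile} these functions solve the three equations in \eqref{Eq:three}. The inclusion holds because $u_1+u_2+u_3=0$ and $0\le\chi\le1$. The bound $|Du_j|\le C(|x|+\sqrt{-t})^{-1}$ shows that $Du_j$ is locally square integrable up to $t=0$.

Both $u_j$ and $\chi$ converge in $L^1_{\loc}$ as $t\uparrow0$. For $t>0$ keep $\chi$ equal to its limit, take $\kappa_j=I$, and continue $u_j$ by the heat equation. The sum of the $u_j$ remains zero, so we obtain a solution in $\R^2\times\R$. The essential oscillation of each $u_j$ equals $2\eps$ in every cylinder $Q_r$ with vertex at the origin. \qed

\section{Construction of continuous solutions}\label{S:exist}

The entropies of Section~2 also give existence. In this section $E$ is a bounded Lipschitz domain. We take a lens-shaped diagram, that is, \eqref{Eq:diagram} holds and $c_i(0)=0$, $c_i(1)=1$ for $i=0,1$. Let $\kappa(x,t,u,v)$ and $d(x,t,u,v)$ be matrices that are measurable in $(x,t)$ and continuous in $(u,v)$. We assume that $\kappa\xi\cdot\xi\ge\Lambda^{-1}|\xi|^2$ and $|\kappa\xi|\le\Lambda|\xi|$, and the same for $d$.

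\begin{theorem}\label{Thm:exist}
Let $u_o\in L^\infty(E)$, $0\le v_o\le1$ and $\chi_o\in H(u_o-v_o)$. Then \eqref{Eq:system}, with $\A=\kappa Du$ and $\B=d\,Dv$, has a bounded weak solution with $u,v\in L^2(0,T;W^{1,2}(E))$, with zero flux on $\pl E$, and with initial values $e(u_o,\chi_o)$ and $c(v_o,\chi_o)$. The functions $u$ and $v$ satisfy the estimates of Theorem~\ref{Thm:main}.
\end{theorem}

\begin{proof}
We use implicit time discretization, as in \cite{AL}. Extend $c_0$ and $c_1$ by the identity outside $[0,1]$, and put $M=\max\{1,\|u_o\|_\infty\}$. Let $\tau$ be the time step and $(u',v',\chi')$ the previous state. Evaluate $\kappa$ and $d$ at $(u',v')$, and average them in time over the step.

For a given $\chi$ in the weakly compact convex set $\{\chi\in L^2(E):0\le\chi\le1\}$, consider the Neumann problems
\[
e(u,\chi)-\tau\dvg(\kappa Du)=\ee',\qquad c(v,\chi)-\tau\dvg(d\,Dv)=\cc' .
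\]
They are strongly monotone, so they have unique solutions, which are bounded in $W^{1,2}(E)$ uniformly in $\chi$. Since $e$ and $c$ are affine in $\chi$, the map $\chi\mapsto(u,v)$ is continuous from the weak to the strong topology of $L^2$. Hence the set-valued map $\chi\mapsto H(u-v)$ has non-empty convex values and a weakly closed graph. It has a fixed point by the Kakutani--Fan--Glicksberg theorem.

Testing with $(v-1)_+$ and $v_-$ gives $0\le v\le1$. Consequently $\chi=1$ where $u>M$, and $\chi=0$ where $u<-M$. Testing with $(u-M)_+$ and $(u+M)_-$ then gives $|u|\le M$.

Next we test the two equations with
\[
\xi^\eps=\Big(\int_{1/2}^u\vartheta_\eps\ds,\ \int_{1/2}^v\vartheta_\eps g\ds\Big),
\]
where $\vartheta_\eps$ is the weight in the proof of Proposition~\ref{Prop:entropy}. By Lemma~\ref{Lm:convex} and its reflection, $\xi^\eps$ is a subgradient of the corresponding weighted total entropy, which lies between $0$ and $S_o$. We sum over the steps and let $\eps\to0$. For the piecewise constant interpolants, this gives
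\[
\iint_{E_T}\big(|Du|^2+|Dv|^2\big)\le\gm|E| .
\]

Now fix $\eps=1$ and write $\xi=\xi^1$. Let $\Delta_s$ denote the increment over a time shift $s$. Adding the inequality of Lemma~\ref{Lm:convex} to the one with the two states exchanged, and integrating over the levels, we get
\[
\Delta_s\xi_1\,\Delta_su+\Delta_s\xi_2\,\Delta_sv\le\Lambda\big(\Delta_s\xi_1\,\Delta_s\ee+\Delta_s\xi_2\,\Delta_s\cc\big).
\]
By the equations and the gradient bound, the integral of the right-hand side over $E\times(0,T-s)$ is at most $Cs$, with $C$ independent of $\tau$. The functions $\xi_1$ and $\xi_2$ are strictly increasing in $u$ and $v$ respectively. So the time translates of $u$ and $v$ converge in $L^2$ as $s\to0$, uniformly in $\tau$.

Along a subsequence $\tau\to0$, therefore, $u$ and $v$ converge strongly in $L^2(E_T)$, while $Du$, $Dv$ and $\chi$ converge weakly. This is enough to pass to the limit in the equations and in the identity $\chi(u-v)=(u-v)_+$.
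\end{proof}

\begin{remark}
Suppose that the solid and the liquid have different conductivities and diffusivities. Interpolate between them by a continuous function of $u-v$, on a layer of width $\eps$. By Theorem~\ref{Thm:main}, the solutions given by Theorem~\ref{Thm:exist} are locally equicontinuous, uniformly in $\eps$. A subsequence therefore converges locally uniformly. The limit satisfies both conservation laws, and it obeys the laws of Fourier and Fick with the prescribed coefficients in the open sets $[u>v]$ and $[u<v]$. This argument does not identify the limiting fluxes in the mushy zone.
\end{remark}

\end{document}
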